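# Multiplicative integrals of representations. Beyond Fock space and beyond property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous tensor product over a complete Boolean algebra is of Fock type. In that setting a group with Kazhdan's property (T), in particular a compact group, has no nontrivial irreducible continuous tensor product of representations. We show that nonclassical products overcome this obstruction, and determine exactly when. Every compact metrizable group with trivial centre has a faithful irreducible product over $\mathbb R^d$, for every $d$, covariant under all isometries. A compactly generated group has a nontrivial irreducible product if and only if it lacks property (T) or maps densely into a nontrivial compact group of this kind.

**Contents**

- Introduction
- 1 The classical case
- 2 The easy direction
- 3 The difficult direction: a single step
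- 4 The difficult direction: the limit

## Introduction

Feldman [Fe] asked whether a continuous product of probability spaces over a complete Boolean algebra must be classical, and Tsirelson [Ts1, Ts2] proved that it must. The parallel conjecture of Araki and Woods [AW] for Hilbert spaces was proved by Vidmar [Vi]. Over an incomplete Boolean algebra, such as the one generated by intervals, nonclassical products do exist [Po, TV]. Can they accomplish something that the classical ones cannot?

A natural test is the representation theory of current groups, one of the motivations of [TV]. Given a group $G$, one seeks representations $\pi_A$, indexed by domains, such that $\pi_{A\cup B}=\pi_A\otimes\pi_B$ for disjoint $A,B$ and the $G$-valued functions (*currents*) act irreducibly. Following Vershik, Gelfand and Graev [VGG1], we call this a *multiplicative integral*; see Definition 1a1.

In Fock space such integrals are governed by 1-cocycles of $G$ [Ar, Gu, PS]. This theory produces them for $SO(n,1)$ and $SU(n,1)$ [VGG1, VGG2] and excludes every group with property (T). I know of no earlier result, positive or negative, on nonclassical integrals of such groups.

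**Theorem 1.** Let $G$ be a compactly generated, locally compact, second countable group, and let $d\ge1$. The following conditions are equivalent:

(a) $G$ has a nontrivial multiplicative integral over $\mathbb R^d$;

(b) either $G$ does not have property (T), or a continuous homomorphism maps $G$ onto a dense subgroup of a nontrivial compact metrizable group with trivial centre.

Moreover, $G$ has a nontrivial integral possessing a factorizable vector if and only if $G$ does not have property (T).

For example, a connected simple Lie group with finite centre has a nontrivial integral exactly when it is compact or locally isomorphic to $SO(n,1)$ or $SU(n,1)$. A finite group has one exactly when it is not nilpotent. The group $SL(3,\mathbb Z)$ has one, and $SL(3,\mathbb R)$ has none. The integrals of $SU(2)$, of finite groups and of $SL(3,\mathbb Z)$ are necessarily nonclassical.

The heart of the matter is the compact case. There the Boolean algebra cannot be complete, but it can be very large. Let $K$ be a compact metrizable group. Fix on it a bi-invariant metric $\operatorname{dist}\le1$ in which every irreducible representation is Lipschitz. For a connected Lie group take a Riemannian metric. In general take $\sum_j2^{-j-1}\|\tau_j(g)-\tau_j(h)\|$, where $\tau_1,\tau_2,\dots$ are the irreducible representations.

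Fix also a nondecreasing function $\eta$ on $(0,1]$ with $\eta(r)\ge r$ and $\eta(0+)=0$. A *domain* is a bounded measurable set $A\subset\mathbb R^d$ such that $|A\setminus(A+h)|=O(\eta(|h|))$. Let $\Gamma(A)$ be the group of measurable maps $f:\mathbb R^d\to K$, equal to $e$ outside $A$, for which
$$[f]=\sup_{0<|h|\le1}\frac1{\eta(|h|)}\int\operatorname{dist}\bigl(f(p+h),f(p)\bigr)\,dp<\infty .$$
Domains form a ring of sets. With a suitable $\eta$, this ring contains any prescribed countable family of bounded measurable sets.

**Theorem 2.** Let $K\ne\{e\}$ have trivial centre. For every $d$ and $\eta$ there exist nonzero separable Hilbert spaces $H(A)$ and unitary representations $U_A$ of $\Gamma(A)$ on $H(A)$, for all domains $A$, such that:

(a) for disjoint $A,B$ we have $H(A\cup B)=H(A)\otimes H(B)$, associatively and commutatively, and $U_{A\cup B}(fg)=U_A(f)\otimes U_B(g)$ for $f\in\Gamma(A)$, $g\in\Gamma(B)$;

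(b) $U_A$ is irreducible, and the restrictions to $A$ of step currents already act irreducibly;

(c) the whole structure is covariant under the isometries of $\mathbb R^d$;

(d) if $f_k\to f$ in measure and $\sup_k[f_k]<\infty$, then $U_A(f_k)\to U_A(f)$ strongly;

(e) if $|A|>0$, the currents constant on $A$ form a faithful representation of $K$.

These representations should not be confused with the energy representation of a compact gauge group [Is, GGV]. That one is a Fock integral for the group of 1-jets. It requires a derivative of the current, and step currents fix its vacuum.

Here is the idea of the construction. Each particle, carrying a representation of $K$, is replaced by a tiny molecule carrying the same representation. A dense Poisson gas of neutral molecules is added, and the procedure is repeated forever. Slowly varying currents hardly notice a step. Rapidly varying currents can do anything to the spins of the atoms, so only information stored in the positions could obstruct irreducibility. That information is lost, because the old molecules are hidden among the new ones. A trivial centre is what allows charged and neutral molecules to be made of the same atoms. The use of rapidly decreasing scales comes from [TV]. Iterating an intertwiner along a tree is familiar from Jones's construction [Jo].

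Section 1 treats groups without property (T); that case is essentially known and is included for completeness. Section 2 proves (a) $\Rightarrow$ (b) of Theorem 1 and the absence of factorizable vectors. Sections 3 and 4 prove Theorem 2, and with it (b) $\Rightarrow$ (a).

## 1 The classical case

### 1a Preliminaries

Hilbert spaces are separable. Representations of locally compact groups are strongly continuous, and unitary unless called orthogonal.

A *box* is a product of $d$ bounded half-open intervals, and an *elementary set* is a finite union of boxes. A *step current* on such a set is a $G$-valued function that is constant on each box of a finite partition.

**1a1 Definition.** A *multiplicative integral* of $G$ over $\mathbb R^d$ consists of representations $\pi_A$ of $G$ on nonzero Hilbert spaces $H(A)$, for all elementary sets $A$, with associative and commutative identifications
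$$H(A\cup B)=H(A)\otimes H(B),\qquad \pi_{A\cup B}=\pi_A\otimes\pi_B\qquad(A\cap B=\emptyset).$$
A step current equal to $g_j$ on $I_j$ then acts by $U(f)=\bigotimes_j\pi_{I_j}(g_j)$. Three conditions are imposed.

- *Irreducibility.* The step currents on $A$ act irreducibly on $H(A)$.
- *Continuity.* For each box $Q$, the operator $\pi_I(g)\otimes1$ on $H(Q)$ is a strongly continuous function of $g$ and of the corners of the box $I\subset Q$. It equals $1$ for degenerate $I$.
- *Homogeneity.* Translations act by unitaries $H(A)\to H(A+h)$, compatible with the above structure.

The integral is *trivial* if all $\pi_A$ are trivial. A *factorizable vector* is a unit vector of $H(Q)$, for some nonempty box $Q$, that is a product vector for every partition of $Q$ into boxes.

Homogeneity and continuity give, respectively:

(1a2) if $\pi_I$ is trivial for all boxes $I$ inside some nonempty box, then the integral is trivial;

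(1a3) for a rational box $I$, the operators $U(f)$ with rational cells are strongly dense among all $U(f)$, and so act irreducibly on $H(I)$.

### 1b Reminder

Property (T) means that there are a compact set $S\subset G$ and $\varepsilon>0$ such that, for every representation $\pi$ and every vector $\psi$,
$$\operatorname{dist}\bigl(\psi,\{\text{invariant vectors}\}\bigr)\le\varepsilon^{-1}\sup_{g\in S}\|\pi(g)\psi-\psi\| ; \tag{1b1}$$
see [BHV, Sect. 1.1]. All compact groups have it.

Suppose that $G$ is compactly generated and lacks property (T). By Shalom's theorem ([Sh]; [BHV, Sect. 3.2]), some orthogonal representation $\rho$ has a continuous cocycle,
$$b(gh)=b(g)+\rho(g)b(h),$$
that is not a limit of coboundaries. Let $\mu$ be a symmetric probability measure with a continuous, compactly supported density, positive on a compact generating neighbourhood of $e$. Every reduced cohomology class has a $\mu$-harmonic representative [Be]. So we may assume
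$$b\ne0,\qquad\int b\,d\mu=0 . \tag{1b2}$$

### 1c Groups without property (T)

We construct a nontrivial integral in which factorizable vectors are total. For related irreducibility theorems see [VGG2, De].

If $b$ has a nonzero projection on the $\rho$-invariant vectors, there is a nonzero continuous homomorphism $a:G\to\mathbb R$. Then take $H(A)=\mathbb C$ and $\pi_A(g)=e^{i|A|a(g)}$.

Otherwise we may assume that $\rho$ has no invariant vectors. The self-adjoint contraction $\rho(\mu)$ then has no eigenvalue $\pm1$, so $\rho(\mu)^n\to0$ strongly.

For a step current $f$ on $A$, let $v_f=b\circ f$, an element of the vector-valued space $L_2(A)$. Let $\epsilon(v)$ denote the normalized exponential vectors of the Fock space over this space, so that
$$\langle\epsilon(v),\epsilon(w)\rangle=e^{-\|v-w\|^2/2}.$$
Define $H(A)$ as the closed span of all $\epsilon(v_f)$, and put $U(f)\epsilon(v_k)=\epsilon(v_{fk})$. The cocycle identity makes $U(f)$ unitary. Factorization, continuity, homogeneity and nontriviality follow from the formula for the inner product. Each $\epsilon(v_f)$ is factorizable.

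To prove irreducibility, put $\nu=\mu^{*n}$. This measure is symmetric and satisfies $\int b\,d\nu=0$. Average $U(f)$ over independent $\nu$-distributed values on the cells of a partition of $A$. As the mesh tends to $0$, the matrix element of the average between $\epsilon(v)$ and $\epsilon(w)$, for $v=v_k$ and $w=v_h$, tends to
$$\exp\Bigl(-\tfrac12\int_A\int_G\|\rho(g)v(p)+b(g)-w(p)\|^2\,d\nu(g)\,dp\Bigr)
=c_n\exp\Bigl(-\tfrac12\|v\|^2-\tfrac12\|w\|^2+\langle\rho(\mu)^nv,w\rangle\Bigr).$$
Here $c_n>0$ does not depend on $v,w$. The terms linear in $b$ vanish because $\rho(g)^{-1}b(g)=-b(g^{-1})$.

Thus the von Neumann algebra of the currents contains the compression to $H(A)$ of the second quantization of $\rho(\mu)^n$. These contractions converge weakly to the projection onto $\epsilon(0)$. Since $\epsilon(0)$ is cyclic, the representation is irreducible.

## 2 The easy direction

In this section $G$ has property (T), and a nontrivial integral of $G$ is given.

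### 2a Proof that (a) implies (b)

Let $P_I$ be the projection onto the $\pi_I$-invariant vectors. Fix a box $Q$ and a unit vector $\psi\in H(Q)$. The continuity in Definition 1a1 is uniform on compact sets of pairs $(g,I)$. Hence (1b1) gives
$$\|(P_I\otimes1)\psi\|\to1\quad\text{uniformly as }\operatorname{diam}I\to0,\quad I\subset Q. \tag{2a1}$$
In particular, $P_I\ne0$ for all sufficiently small $I\subset Q$.

**2a2 Lemma.** Every $\pi_I$ is a direct sum of finite-dimensional representations.

*Proof.* Let $R_I$ be the projection onto the closed span of all finite-dimensional subrepresentations of $\pi_I$.

Suppose that a tensor product $\pi\otimes\pi'$ contains a finite-dimensional representation $\tau$. Then $\pi\otimes(\pi'\otimes\bar\tau)$ has an invariant vector. Viewed as a Hilbert–Schmidt intertwiner, this vector yields a finite-dimensional subrepresentation of $\pi$. The same holds for $\pi'$. Consequently $R_I=\bigotimes_jR_{I_j}$ for every partition of $I$ into boxes.

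So $R_I$ commutes with all step currents, and equals $0$ or $1$. For small $I$ we have $R_I\ge P_I\ne0$, so $R_I=1$. Every box is a finite disjoint union of small ones. ∎

Let $K$ be the closure of the image of $G$ in the product of the unitary groups of the spaces $H(I)$, over all rational boxes $I$. By Lemma 2a2 it is compact and metrizable. It is nontrivial by continuity. For rational boxes, the representations $\pi_I$ and the identities $\pi_I=\bigotimes_j\pi_{I_j}$ extend to $K$.

Let $z$ be central in $K$. Then $\pi_I(z)=\bigotimes_j\pi_{I_j}(z)$ commutes with every rational step current on $I$. By (1a3) it is a scalar. For small $I$ it fixes the range of $P_I$, so this scalar is $1$. Hence $\pi_I(z)=1$ for all rational $I$, that is, $z=e$. This proves (b).

### 2b There is no factorizable vector

Suppose that $\psi\in H(Q)$ is factorizable, with unit factors $\psi_I$. By (2a1) there is a nonempty rational box $Q_0\subset Q$ such that
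$$q_I=\|P_I\psi_I\|^2\ge\tfrac78\qquad\text{for all boxes }I\subset Q_0 .$$
For rational $I\subset Q_0$ and $g\in K$ write
$$\varphi_I(g)=\langle\psi_I,\pi_I(g)\psi_I\rangle=q_I+\varphi_I^\perp(g).$$
Then $|\varphi_I^\perp|\le1-q_I$ and $\int_K\varphi_I^\perp=0$. Therefore
$$|\varphi_{Q_0}|\ge\tfrac34,\qquad\int_K|\varphi_I|^2\le1-2q_I(1-q_I).$$

For a rational partition of $Q_0$ we have $\prod_I|\varphi_I|^2=|\varphi_{Q_0}|^2$. Hence $\sum_I(1-|\varphi_I|^2)\le\log\frac{16}9$ everywhere on $K$. Integrating, we get
$$\sum_I(1-q_I)\le\tfrac47\log\tfrac{16}9<\tfrac12,\qquad\text{so}\qquad\prod_Iq_I\ge\tfrac12 .$$

The projections $\bigotimes_IP_I$ decrease under refinement, and the last inequality shows that their limit is nonzero. Its range is fixed by all rational step currents, and by (1a3) by all step currents. By irreducibility these act trivially on $H(Q_0)$. By (1a2) the integral is trivial, a contradiction.

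Together with Sect. 1c, this proves the last sentence of Theorem 1.

## 3 The difficult direction: a single step

From now on $K$, $d$, $\eta$ are as in Theorem 2.

### 3a Preliminaries: tensor products

A *spin space* is a finite sum of pairwise inequivalent nontrivial irreducible representations of $K$. We write $\mathbb C$ for the trivial representation. The following fact is a version of the description of the centre by the fusion rules [Mü].

**3a1 Lemma.** For every spin space $V$ there are $n\ge3$, nontrivial irreducible representations $\sigma_1,\dots,\sigma_n$, and an isometric intertwiner
$$\iota:V\oplus\mathbb C\to\sigma_1\otimes\dots\otimes\sigma_n .$$

*Proof.* Consider the products $(\tau_1\otimes\bar\tau_1)\otimes\dots\otimes(\tau_k\otimes\bar\tau_k)$ with all $\tau_i$ irreducible and nontrivial. Each contains $\mathbb C$. Their matrix coefficients span a self-adjoint algebra containing the constants.

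This algebra separates points. Indeed, an element acting trivially on every $\tau\otimes\bar\tau$ is a scalar in every irreducible $\tau$, so it is central and equals $e$. By the Stone–Weierstrass theorem and Schur orthogonality, every irreducible representation occurs in one of these products.

Choose such a product for each summand of $V$, and take their tensor product. Add one more factor $\tau\otimes\bar\tau$ to ensure $n\ge3$. The result contains $\mathbb C$ and each summand of $V$. These are pairwise inequivalent, so it contains their sum. ∎

### 3b Preliminaries: configurations

We use Guichardet's model of Fock space [Gu]. The finite subsets $x$ of a nonatomic measure space carry a measure $dx$. On $k$-point sets it is the $k$-th power of the given measure divided by $k!$. If the space has finite mass $M$, then $L^{|x|}dx$ is $e^{LM}$ times the Poisson law of intensity $L$.

For a spin space $V$ and a domain $A$, put
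$$F(A)=\int^\oplus_{x\subset A}V^{\otimes x}\,dx,\qquad\bigl(U(f)\psi\bigr)(x)=\Bigl(\bigotimes_{p\in x}V(f(p))\Bigr)\psi(x).$$
For disjoint domains, $F(A\cup B)=F(A)\otimes F(B)$. By dominated convergence, $U(f)$ is strongly continuous with respect to convergence of $f$ in measure.

For $\Lambda\ge1$ put
$$\|\psi\|_\Lambda=\operatorname*{ess\,sup}_x\,|\psi(x)|\,\Lambda^{-|x|/2}.$$
This norm is preserved by currents and is multiplicative under tensor products. It is finite on a dense subspace.

A *labelling* $s$ of $x$ assigns to each point an irreducible summand of $V$. Accordingly $\psi(x)=\bigoplus_s\psi(x,s)$. We call
$$\mathsf p_\psi(x,s)=|\psi(x,s)|^2$$
the *position density* of $\psi$.

For the rest of this subsection take $A=Q=[0,1)^d$. Let $K_k$ be the compact group of currents on $Q$ that are constant on the dyadic cubes of side $2^{-k}$. Define the trace class operator
$$D_k(\psi)=\int_{K_k}|U(f)\psi\rangle\langle U(f)\psi|\,df .$$

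**3b1 Lemma.** For all $\psi,\psi'\in F(Q)$,
$$\lim_{k\to\infty}\|D_k(\psi)-D_k(\psi')\|_1=\|\mathsf p_\psi-\mathsf p_{\psi'}\|_{L_1}.$$

*Proof.* Let $F^{(k)}$ consist of the vectors that vanish whenever some cube of side $2^{-k}$ contains two points, and otherwise depend only on the set of occupied cubes. These subspaces increase, and their union is dense.

As a representation of $K_k$, the space $F^{(k)}$ is the outer tensor product of copies of $\mathbb C\oplus V$, one for each cube. It is therefore multiplicity free. Its irreducible components correspond to the labelled sets of occupied cubes.

Let $\psi\in F^{(k)}$. By Schur's lemma, $D_k(\psi)$ is a scalar on each component, with trace equal to the squared norm of the projection of $\psi$ to that component. Thus the two norms in the lemma are equal for $\psi,\psi'\in F^{(k)}$.

The general case follows by approximation. Indeed, both $\|D_k(\psi)-D_k(\chi)\|_1$ and $\|\mathsf p_\psi-\mathsf p_\chi\|_{L_1}$ are at most $\|\psi-\chi\|(\|\psi\|+\|\chi\|)$. ∎

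**3b2 Lemma.** Let $x\subset Q$ be a random finite set whose law has a density with respect to $dx$. Let $x'$ be an independent Poisson process on $Q$ of intensity $\lambda$. The total variation distance between the laws of $x\cup x'$ and $x'$ tends to $0$ as $\lambda\to\infty$.

*Proof.* The difference of the two laws extends to a linear function of the density of $x$, with norm at most $2$ on $L_1$. So it suffices to treat a total set of densities.

The densities of Poisson processes with bounded intensities $u\ge0$ form such a set. Indeed, suppose that a bounded function annihilates all products $\prod_{p\in x}u(p)$. Replacing $u$ by $tu$, expanding in $t$ and polarizing shows that the function vanishes.

For such an $x$, the union $x\cup x'$ is Poisson with intensity $\lambda+u$. Its Hellinger affinity with $x'$ is
$$\exp\Bigl(-\tfrac12\int_Q\bigl(\sqrt{\lambda+u}-\sqrt\lambda\bigr)^2\Bigr),$$
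which tends to $1$. ∎

### 3c Molecules

Take $V$, $n$, $\sigma_i$, $\iota$ as in Lemma 3a1, and a spin space $V'$ containing every $\sigma_i$. Write $F'(A)$ and $U'$ for the objects built from $V'$. Fix parameters $\lambda\ge1$ and $r\in(0,1]$.

A *molecule* is an $n$-point set $z\subset\mathbb R^d$ whose points, called *atoms*, lie within distance $r$ of their barycentre $c(z)$. Molecules carry the measure $dz$ of Sect. 3b. It is the product of Lebesgue measure for the centre and a finite measure for the shape $z-c(z)$. Let $\kappa>0$ be the total mass of the latter.

Since $n\ge3$, the atoms of almost every molecule have distinct distances to the centre. Ordering them by this distance turns $\iota$ into an isometric intertwiner
$$\iota_z:V\oplus\mathbb C\to V'^{\otimes z}.$$

Let $y$ run over the finite sets of molecules with centres in $A$, and put
$$M(A)=\int^\oplus\bigotimes_{z\in y}V'^{\otimes z}\,dy .$$
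Define $E^A:F(A)\to M(A)$ by
$$(E^A\psi)(y)=e^{-\lambda|A|/2}\kappa^{-|y|/2}\sum_{y'\subset y}\lambda^{|y\setminus y'|/2}\Bigl[\Bigl(\bigotimes_{z\in y'}\iota_z\Bigr)\psi(c(y'))\Bigr]\otimes\bigotimes_{z\in y\setminus y'}\iota_z(1),$$
where $c(y')$ is the set of centres and $1\in\mathbb C$. The summands are orthogonal, because $\iota_z(V)\perp\iota_z(1)$. Hence
$$|(E^A\psi)(y)|^2=e^{-\lambda|A|}\kappa^{-|y|}\sum_{y'\subset y}\lambda^{|y\setminus y'|}\,|\psi(c(y'))|^2. \tag{3c1}$$

For a unit vector $\psi$, the right side is the density of the following random set of molecules. Sample $x$ from $|\psi(x)|^2dx$. Add an independent Poisson process of intensity $\lambda$ on $A$. Use the resulting points as centres, and give them independent uniformly distributed shapes.

In particular, $E^A$ is an isometry. By its definition, $E^{A\cup B}=E^A\otimes E^B$ for disjoint $A,B$.

Call $y$ *good for $A$* if all its atoms lie in $A$ and its centres are pairwise more than $4r$ apart. A good $y$ is determined by the set $\bigcup y$ of its atoms: two atoms belong to the same molecule exactly when their distance is at most $2r$.

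The injection $y\mapsto\bigcup y$ preserves measure. Indeed, a good set of $k$ molecules has $k!(n!)^k$ enumerations molecule by molecule, while its set of atoms has $(nk)!$ enumerations. These are precisely the normalizing factors of the two measures.

We obtain a partial isometry $\Pi^A:M(A)\to F'(A)$ by putting $(\Pi^A\xi)(\bigcup y)=\xi(y)$ for good $y$, and zero on all other configurations. The basic step is the contraction
$$J^A=\Pi^AE^A:F(A)\to F'(A).$$
This construction commutes with the isometries of $\mathbb R^d$. It also intertwines exactly the currents that are constant on $A$.

**3c2 Lemma.** For every unit vector $\psi\in F(Q)$ let $\mathsf q_\psi$ be the density of the set of centres in the above description. Then
$$\|\mathsf p_{J^Q\psi}-\mathsf p_{J^Q\psi'}\|_{L_1}\le\|\mathsf q_\psi-\mathsf q_{\psi'}\|_{L_1}.$$

*Proof.* The $i$-th atom of every molecule has label $\sigma_i$, whether the molecule comes from $V$ or from $\mathbb C$. So the labelling in $J^Q\psi$ is a function of the positions, and this function does not depend on $\psi$. The density $\mathsf p_{J^Q\psi}$ is obtained from $\mathsf q_\psi$ by attaching independent shapes and discarding the configurations that are not good. Neither operation increases $L_1$ distances. ∎

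### 3d Three estimates

Fix $\Lambda\ge1$ and put $L=\lambda+\Lambda$ and $\Lambda'=\max(1,L/\kappa)$. By (3c1),
$$|(E^A\psi)(y)|^2\le\|\psi\|_\Lambda^2\,(L/\kappa)^{|y|}. \tag{3d1}$$
Consequently
$$\|J^A\psi\|_{\Lambda'}\le\|\psi\|_\Lambda . \tag{3d2}$$

Let $\ell$ be the Lipschitz constant of the representation $V'$. For an integer $m\ge1$ define $\delta>0$ by
$$\delta^2=n(1+\ell)L^2e^{mL}\eta(r). \tag{3d3}$$
Note that $\delta\to0$ as $r\to0$, the other data being fixed.

**3d4 Lemma.** Let $A,B$ be disjoint domains with $|A\cup B|\le m$. There is a constant $C$, depending only on $A,B,d,\eta$, such that

(a) $\|\psi\|^2-\|J^A\psi\|^2\le C\delta^2\|\psi\|_\Lambda^2$ for $\psi\in F(A)$;

(b) $\|J^{A\cup B}\psi-(J^A\otimes J^B)\psi\|\le C\delta\|\psi\|_\Lambda$ for $\psi\in F(A\cup B)$;

(c) $\|U'(f)J^A\psi-J^AU(f)\psi\|\le\sqrt{2[f]}\,\delta\|\psi\|_\Lambda$ for $\psi\in F(A)$ and $f\in\Gamma(A)$.

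*Proof.* By (3d1), the measure $|E\psi|^2dy$ is dominated by $\|\psi\|_\Lambda^2e^{mL}$ times the law of a Poisson process of molecules. The centres of this process have intensity $L$ in the relevant domain, and the shapes are independent. All probabilities below refer to this process.

Let $Y$ be the event that the centres are pairwise more than $4r$ apart and each molecule lies in the same set, $A$ or $B$, as its centre. The expected number of close pairs of centres is $O(L^2r^d)$. By the definition of a domain, the expected number of atoms that leave the set of their centre is $O(nL\eta(r))$. Since $r^d\le\eta(r)$,
$$\|1_{Y^c}E^{A\cup B}\psi\|^2\le C\delta^2\|\psi\|_\Lambda^2 .$$
The contractions $\Pi^{A\cup B}$ and $\Pi^A\otimes\Pi^B$ agree on vectors supported by $Y$. This proves (b). Taking $B=\emptyset$ in the same estimate proves (a).

For (c), let $f$ act on $M(A)$ in two ways. Under $U^{\rm at}(f)$, each atom $p$ is acted on by $f(p)$. Under $U^{\rm cen}(f)$, all atoms of a molecule $z$ are acted on by $f(c(z))$. Then
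$$\Pi^AU^{\rm at}(f)=U'(f)\Pi^A,\qquad U^{\rm cen}(f)E^A=E^AU(f).$$
On the fibre over $y$, the difference of the two actions has norm at most $2$. It also has norm at most
$$\ell\sum_{z\in y}\sum_{p\in z}\operatorname{dist}\bigl(f(p),f(c(z))\bigr).$$
Its squared norm is therefore at most twice the last expression. Integrating over the centre with the shape fixed, we see that the double sum has expectation at most $nL[f]\eta(r)$. This proves (c). ∎

## 4 The difficult direction: the limit

### 4a Choosing the parameters

Using Lemma 3a1, choose spin spaces $V_1\subset V_2\subset\cdots$ such that each pair $V=V_m$, $V'=V_{m+1}$ is as in Sect. 3c. Arrange also that every nontrivial irreducible representation occurs in some $V_m$. Write $F_m(A)$ and $U_m$ for the corresponding objects.

In each $F_m(Q)$ fix a dense sequence $(\chi_{m,i})_i$ of bounded functions that vanish for large $|x|$. These have finite norms $\|\cdot\|_\Lambda$ for all $\Lambda\ge1$.

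Start with $\Lambda_1=1$. Suppose that $\Lambda_m$ and the steps $J_1,\dots,J_{m-1}$ have been defined. Let $\mathcal S_m$ be the finite set obtained by normalizing the nonzero vectors among
$$J^Q_{m-1}\cdots J^Q_j\chi_{j,i}\in F_m(Q),\qquad i,j\le m .$$
Make three choices, in the following order.

First, by Lemma 3b1, choose an integer $k_m$, larger than the previous ones, such that
$$\|D_{k_m}(\psi)-D_{k_m}(\psi')\|_1\le\|\mathsf p_\psi-\mathsf p_{\psi'}\|_{L_1}+2^{-m}\qquad(\psi,\psi'\in\mathcal S_m). \tag{4a1}$$

Second, by Lemma 3b2, choose $\lambda_m\ge1$ such that
$$\|\mathsf q_\psi-\mathsf q_{\psi'}\|_{L_1}\le2^{-m}\qquad(\psi,\psi'\in\mathcal S_m). \tag{4a2}$$
These densities do not depend on $r$.

Third, choose $r_m$ so small that the number (3d3) satisfies
$$\delta_m\le2^{-m-k_m}. \tag{4a3}$$

This defines $J_m^A:F_m(A)\to F_{m+1}(A)$ for all domains $A$ at once. Put $\Lambda_{m+1}=\Lambda'$ and continue.

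### 4b The spaces and the representations

Call a sequence of vectors $\psi_m\in F_m(A)$ *admissible* if
$$\sup_m\|\psi_m\|_{\Lambda_m}<\infty,\qquad\sum_m\|\psi_{m+1}-J^A_m\psi_m\|<\infty .$$
Admissible sequences form a vector space. Since the $J_m^A$ are contractions, $\lim_m\|\psi_m\|$ exists. By polarization, so do the limits of inner products. Let $H(A)$ be the Hilbert space obtained by factoring out the null sequences and completing.

For $\|\psi\|_{\Lambda_m}<\infty$, let $I_m\psi$ be the class of the sequence
$$0,\dots,0,\ \psi,\ J_m\psi,\ J_{m+1}J_m\psi,\ \dots$$
This sequence is admissible by (3d2). The map $I_m$ extends to a contraction $F_m(A)\to H(A)$, and $I_m=I_{m+1}J_m$.

If $\xi$ is the class of an admissible sequence $(\psi_j)$, telescoping gives
$$\|\xi-I_m\psi_m\|\le\sum_{j\ge m}\|\psi_{j+1}-J_j\psi_j\| . \tag{4b1}$$
So the ranges of the $I_m$ increase to a dense subspace, and $H(A)$ is separable.

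*Currents.* By Lemma 3d4(c), the map $(\psi_m)\mapsto(U_m(f)\psi_m)$ preserves admissibility. It defines a unitary representation $U_A$ of $\Gamma(A)$. By (4b1), for $m\ge|A|$,
$$\|U_A(f)I_m\psi-I_mU_m(f)\psi\|\le\sqrt{2[f]}\,\|\psi\|_{\Lambda_m}\sum_{j\ge m}\delta_j . \tag{4b2}$$

*Proof of Theorem 2(a).* Let $(\psi_m)$ and $(\psi'_m)$ be admissible for disjoint domains $A$ and $B$. By Lemma 3d4(b), $(\psi_m\otimes\psi_m')$ is admissible for $A\cup B$. This gives an isometry
$$H(A)\otimes H(B)\to H(A\cup B).$$
Associativity, commutativity and compatibility with currents hold already in the spaces $F_m$.

It remains to prove that the isometry is onto. Let $\xi$ be the class of an admissible sequence $(\chi_m)$ for $A\cup B$, and put $c=\sup_m\|\chi_m\|_{\Lambda_m}$. Fix a large $m$. Approximate $\chi_m$ in Hilbert norm by a finite sum $\chi'$ of product vectors whose factors have finite norm $\|\cdot\|_{\Lambda_m}$.

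Apply to $\chi'$ the maps $J_j^A\otimes J_j^B$, for $j=m,m+1,\dots$. The resulting sequence represents a vector in the range of our isometry. By Lemma 3d4(b) and telescoping, its distance from $\xi$ is at most
$$\|\chi'-\chi_m\|+\sum_{j\ge m}\bigl(\|\chi_{j+1}-J_j^{A\cup B}\chi_j\|+Cc\,\delta_j\bigr).$$
This can be made arbitrarily small. The range is closed, so it is all of $H(A\cup B)$.

*Proof of Theorem 2(c).* An isometry $\gamma$ of $\mathbb R^d$ maps $F_m(A)$ onto $F_m(\gamma A)$ and commutes with the steps $J_m$. It therefore maps admissible sequences to admissible sequences, respecting products and currents.

*Proof of Theorem 2(d).* Let $\xi=I_m\psi_m$ for all large $m$, where $\psi_{m+1}=J_m\psi_m$ and the norms $\|\psi_m\|_{\Lambda_m}$ are bounded. Such vectors are dense. By (4b2),
$$I_mU_m(f)\psi_m\to U_A(f)\xi$$
uniformly on every set of currents with $[f]$ bounded. Each function $f\mapsto I_mU_m(f)\psi_m$ is continuous in measure, and (d) follows.

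*Proof of Theorem 2(e).* By Lemma 3d4(a), for $m\ge|A|$,
$$\|I_m\psi\|^2\ge\|\psi\|^2-C\|\psi\|_{\Lambda_m}^2\sum_{j\ge m}\delta_j^2 .$$
Taking for $\psi$ the vacuum vector and letting $m$ be large, we see that $H(A)\ne0$.

Now let $|A|>0$, and let $\tau$ be a nontrivial irreducible representation. For large $m$ we have $\tau\subset V_m$. Given a unit vector $v\in\tau$, take $\psi$ supported on one-point sets, with constant value $|A|^{-1/2}v$. The same inequality gives $I_m\psi\ne0$ for large $m$.

Since $I_m$ intertwines constant currents exactly, their representation on $H(A)$ contains $\tau$. This holds for every such $\tau$, so that representation is faithful.

### 4c Proving irreducibility

Let $T$ be a bounded operator on $H(Q)$ commuting with all step currents. Consider two nonzero vectors of the form
$$\xi=I_j\chi_{j,i},\qquad\xi'=I_{j'}\chi_{j',i'} .$$
Such vectors are dense in $H(Q)$. Denote their forward orbits by $\psi_m$ and $\psi'_m$. Thus $\xi=I_m\psi_m$, $\|\psi_m\|\to\|\xi\|$, and $\|\psi_m\|_{\Lambda_m}$ is bounded. The same holds for $\xi'$. For large $m$, the normalized vectors $\hat\psi_m$ and $\hat\psi'_m$ belong to $\mathcal S_m$.

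By (4a2) and Lemma 3c2,
$$\|\mathsf p_{J_m\hat\psi_m}-\mathsf p_{J_m\hat\psi'_m}\|_{L_1}\le2^{-m}.$$
The vector $J_m\hat\psi_m$ equals $\hat\psi_{m+1}$ times the scalar $\|\psi_{m+1}\|/\|\psi_m\|$, which tends to $1$. The same is true for $\psi'$. Hence $\|\mathsf p_{\hat\psi_m}-\mathsf p_{\hat\psi'_m}\|_{L_1}\to0$, and (4a1) gives
$$\|D_{k_m}(\hat\psi_m)-D_{k_m}(\hat\psi'_m)\|_1\to0 . \tag{4c1}$$

Every $f\in K_{k_m}$ satisfies $[f]\le C_d\,2^{k_m}$, where $C_d$ depends only on $d$. By (4b2) and (4a3),
$$\sup_{f\in K_{k_m}}\|U_Q(f)\xi-I_mU_m(f)\psi_m\|\to0 .$$
Since $T$ commutes with these currents,
$$\langle\xi,T\xi\rangle=\int_{K_{k_m}}\langle U_Q(f)\xi,TU_Q(f)\xi\rangle\,df
=\|\xi\|^2\operatorname{tr}\bigl(I_m^*TI_m\,D_{k_m}(\hat\psi_m)\bigr)+o(1).$$
The same formula holds for $\xi'$. As $\|I_m^*TI_m\|\le\|T\|$, it follows from (4c1) that
$$\frac{\langle\xi,T\xi\rangle}{\|\xi\|^2}=\frac{\langle\xi',T\xi'\rangle}{\|\xi'\|^2}.$$
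By density this holds for all nonzero $\xi,\xi'$. So $T$ is a scalar.

Next let $A\subset Q$ be a domain. Suppose that an operator $T$ on $H(A)$ commutes with the restrictions of step currents to $A$. Then $T\otimes1$ on $H(A)\otimes H(Q\setminus A)$ commutes with all step currents on $Q$. So $T$ is a scalar.

By covariance the same holds inside every translate of $Q$. A general domain is a finite disjoint union of such pieces, and an outer tensor product of irreducible representations is irreducible. This proves (b) and completes the proof of Theorem 2.

Finally, let $G\to K$ be a continuous homomorphism with dense image. Restrict the construction to elementary sets and pull it back to $G$. For boxes $I$ inside a fixed box, the currents equal to a constant on $I$ and to $e$ elsewhere have $[f]$ uniformly bounded. Thus Theorem 2(d) gives the continuity required in Definition 1a1. It also shows that step currents with values in the image of $G$ are strongly dense among all step currents.

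We obtain a nontrivial multiplicative integral of $G$. Together with Sect. 1c this proves (b) $\Rightarrow$ (a), and Theorem 1.

### 4d Two complements

**4d1 Proposition.** Let $K$ be a connected Lie group with trivial centre, and $I$ a nonempty box. In Theorem 2, the smooth currents compactly supported in the interior of $I$ act irreducibly on $H(I)$.

*Proof.* Let a step current $f$ equal $g_j$ on $I_j$. Choose smooth paths $\gamma_j:[0,1]\to K$ from $e$ to $g_j$. Choose smooth cutoffs $0\le u_{j,k}\le1$, compactly supported inside $I_j$, that tend to $1$ in measure on $I_j$ and have $\int|\nabla u_{j,k}|$ bounded.

The currents $f_k$ equal to $\gamma_j\circ u_{j,k}$ on $I_j$ are smooth. They converge to $f$ in measure, with $[f_k]$ bounded. Apply Theorem 2(d) and (b). ∎

**4d2 Proposition.** For $K$ as in Theorem 2 and every $d$, there are uncountably many inequivalent multiplicative integrals. No nontrivial integral of $K$ is continuous with respect to unrestricted convergence in measure.

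*Proof.* Let $U^1,U^2,\dots$ be nontrivial integrals, and let $\psi_j$ be a unit vector in the $j$-th space $H(Q)$. By irreducibility and (1a2), the step currents on a nonempty box have no common nonzero fixed vector.

Hence there is a step current $f_{j,k}$, supported in a subcube of side $1/(j+k)$, such that
$$\|U^j(f_{j,k})\psi_j-\psi_j\|>\tfrac12 .$$
Otherwise, the element of least norm in the closed convex hull of the orbit would be a nonzero fixed vector. Since $f_{j,k}\to e$ in measure as $k\to\infty$, this proves the second claim.

All but finitely many $f_{j,k}$ have support smaller than any given size. So there is one $\eta$ for which all $[f_{j,k}]\le1$. The integral given by Theorem 2 for this $\eta$ satisfies $U(f_{j,k})\to1$ as $k\to\infty$, for each $j$. It is therefore equivalent to none of the $U^j$. ∎
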